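\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{tikz}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lO}{\mathsf{O}}
\newcommand{\lC}{\mathsf{C}}
\newcommand{\lU}{\mathsf{U}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Quantitative Factorization of Meanders]{Quantitative Prime Factorization of Meanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Belousov proved that an open meander factors uniquely into iterated snakes and irreducible meanders. We give a quantitative form of this theorem. In all but an exponentially small proportion of meanders, any given irreducible meander occurs as a factor linearly often. We determine the densities of the odd factors and the relative frequencies of the even ones. We also show that almost irreducible meanders have a growth rate, and that it lies between $2$ and $2.99$; the earlier estimates were $1.83669$ and $3.313385$. On the way, we raise the lower bound for the growth rate of closed meanders from $11.380$ to $11.56$.

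\smallskip
\noindent\textbf{Keywords:} meander, prime factorization, growth rate, plane tree.
\end{abstract}

\maketitle

\section{Introduction}
Two simple arcs drawn in a disk and meeting finitely many times form a meander (see Section~\ref{sec:def} for the definitions). The problem of finding the number $\M_N$ of meanders with $N$ intersections, all transverse, goes back to V.~Arnol'd~\cite{Arn88}. Even the constant $R=\lim\sqrt[N]{\M_N}$ is unknown. Its square is the growth rate of closed meanders, and numerical work suggests $R^2\approx12.26$ (see~\cite{JG00}). M.~Albert and M.~Paterson~\cite{AP05} proved that $11.380\le R^2\le12.901$. The upper bound was recently lowered to $12.806$ in~\cite{CDDV26}. To our knowledge, the lower bound has not been improved since 2005.

A structural approach is due to Yu.~Belousov~\cite{Bel26}, who showed that every meander is built in a unique way from iterated snakes and irreducible meanders. Iterated snakes can be counted explicitly, so the difficulty lies in the irreducible meanders. His theorem does not say how often they occur as factors, and their number was known only roughly. Replacing each tangency of an irreducible meander by two crossings gives an \emph{almost irreducible} meander. For the number $\A_N$ of these with $N$ crossings, Belousov and A.~Malyutin (see~\cite{BM21,Bel26}) obtained
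$$
1.83669<\liminf\sqrt[N]{\A_N}\le\limsup\sqrt[N]{\A_N}<3.313385 .
$$

In this paper we make the factorization quantitative. Let $\xi$ and $\tau$ be the sums of $\M_NR^{-N}$ over odd and over even $N$. We prove that an irreducible meander with $n$ crossings and $k$ tangencies, $n$ odd, occurs $(R\xi^n\tau^k+o(1))N$ times in the factorization of a random meander with $N$ crossings. Factors with even $n$ also occur linearly often, with frequencies proportional to $\xi^n\tau^k$ (Theorem~\ref{thm:mult}). We then show that the limit $\alpha=\lim\sqrt[N]{\A_N}$ exists and that
$$
2<\alpha<2.99
$$
(Theorems~\ref{thm:limit}--\ref{thm:lower}). The first inequality relies on a new bound for meanders in general (Theorem~\ref{thm:R}):
$$
R^2\ge11.56 .
$$
Its proof reduces to eleven inequalities in one variable, which can be checked with a pocket calculator.

Theorem~\ref{thm:mult} is akin to the pattern theorems for self-avoiding walks~\cite{Kes63} and for planar maps~\cite{BGR92}. The closest result on meanders is that of I.~Argunov~\cite{Arg26}. He used a weighted substitution to prove a large deviation principle for patterns on three consecutive crossings, and he found the limiting probability that a given interval of odd length forms a submeander. We also use weighted substitution, but prime factors are not local patterns, since meanders of any size may be inserted into them. The encoding of meanders by words comes from~\cite{Jen00,AP05}, shifts come from~\cite{AP05}, and the idea of doubling a curve to destroy submeanders comes from~\cite{BM21}. The lower bound in~\cite{AP05} counts a family generated by short shifts. We instead apply the classical Collatz--Wielandt argument to the whole transfer operator.

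Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:dec} treats the factorization of a random meander, Section~\ref{sec:R} the constant $R$, and Section~\ref{sec:irr} the irreducible meanders. The numerical inequalities are collected in Appendix~\ref{app}.

\section{Basic definitions}\label{sec:def}
We follow the terminology of~\cite{Bel26}.

\begin{definition}
A \emph{meander} is a pair of simple proper arcs $m$ and $l$ in a disk with a finite non-zero number of common points, considered up to homeomorphisms preserving the labeled endpoints. We draw $l$ as the horizontal diameter. The arc $m$ starts just above the left end of $l$ and finishes just above or just below its right end. A meander with $n$ transverse intersections (crossings) and $k$ non-transverse ones (tangencies) has \emph{order} $(n,k)$ and \emph{total order} $n+k$. It is \emph{odd} or \emph{even} according to the parity of $n$. If $k=0$, it is \emph{non-singular} of order $n$.
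\end{definition}

Let $\M_N$ be the number of non-singular meanders of order $N$. We use the following known facts. There are $\M_{2n-1}$ closed meanders with $2n$ crossings, and the limit $R=\lim\sqrt[N]{\M_N}$ exists (see~\cite{AP05,Bel26}). Moreover, $R^2\le12.806$ by~\cite[Theorem~1]{CDDV26}; this is needed only in Theorem~\ref{thm:upper}.

\subsection{Submeanders and factorization}
A \emph{submeander} is the part of a meander lying in a smaller disk that meets each of $m$ and $l$ in an arc. We identify it with its set of intersections. The sets arising in this way are exactly those that are consecutive both along $m$ and along $l$ (see~\cite{Bel26}). A submeander of order $(2,0)$ is a \emph{cup}. An odd meander can be \emph{inserted} at a crossing of another meander, and an even one at a tangency; it then becomes a submeander of the result.

\begin{definition}
A meander of total order at least three is \emph{irreducible} if all its proper submeanders have total order one. A meander of total order at least two is a \emph{snake} if $m$ visits the intersections in monotone order along $l$. An \emph{iterated snake} is a meander obtained from snakes by insertions. An \emph{almost irreducible} meander is the result of inserting a cup at every tangency of an irreducible meander.
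\end{definition}

Number the intersections along $l$. The non-singular meanders that visit them in the orders $(3,6,7,2,1,8,5,4)$ and $(7,6,1,2,5,8,9,4,3)$ are almost irreducible. They come from irreducible meanders of orders $(2,3)$ and $(1,4)$.

\begin{thm}[Belousov~\cite{Bel26}]\label{thm:B}
Every meander of total order greater than one is obtained by insertions along a unique rooted tree whose vertices are labeled by irreducible meanders and iterated snakes, and in which no two iterated snakes are adjacent. Each edge records the intersection of the parent at which the child is inserted.
\end{thm}

The labels of the vertices are called the \emph{factors} of the meander.

\subsection{Meander words}
The line $l$ cuts the curve of a non-singular meander into upper and lower arcs. One upper and one lower arc leave each crossing, each to the left or to the right. This assigns to the crossing one of the four letters in Figure~\ref{fig:letters}. Reading along $l$ gives the \emph{word} of the meander, which determines it.

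\begin{figure}[h]
\centering
\begin{tikzpicture}
\foreach \x/\p/\q/\n in {0/1/1/O, 2.5/-1/-1/C, 5/1/-1/U, 7.5/-1/1/D}{
 \draw[thick] (\x-0.8,0)--(\x+0.8,0);
 \draw[ultra thick] (\x+0.8*\p,0.6) .. controls (\x,0.6) .. (\x,0) .. controls (\x,-0.6) .. (\x+0.8*\q,-0.6);
 \node at (\x,-1) {$\mathsf{\n}$};}
\end{tikzpicture}
\caption{The four letters.}
\label{fig:letters}
\end{figure}

A vertical line in a gap between letters meets some arcs, which we call \emph{strands}. The letters act on the strands nearest to $l$. The letter $\lO$ creates two strands joined to each other, one on each side of $l$, and $\lC$ joins the nearest upper strand to the nearest lower one. The letter $\lU$ moves a strand up across $l$, and $\lD$ moves a strand down. A word is the word of a meander if and only if it can be applied to a single upper strand, creates no closed curve, and leaves a single strand. In particular, it does not contain $\lO\lC$.

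\begin{definition}
A word is a \emph{shift} if, applied to sufficiently many parallel strands, it draws only curves that run from the left end of the picture to the right end. Its \emph{displacement} is the net number of strands moved down.
\end{definition}

Every word in $\lU$ and $\lD$ is a shift. The word of a meander is a shift of displacement $1$ if the meander is odd, and $0$ if it is even. A shift inside a meander word may be replaced by any shift of the same displacement that is applicable there, and the result is again a meander word. The number of strands inside a shift never drops below its initial value.

\section{Decomposition of a random meander}\label{sec:dec}
\subsection{Preliminary lemmas}
Let $I_1(x,t)$ and $I_2(x,t)$ be the generating functions of odd and of even irreducible meanders, where order $(n,k)$ contributes $x^nt^k$. Define $J_1$ and $J_2$ in the same way for iterated snakes.

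Give each irreducible meander $P$ a weight $u_P>0$, and write $I_1^u,I_2^u$ for the weighted series. The weight $u(M)$ of a meander $M$ is the product of the weights of its irreducible factors. Let $f_1^u(z)$ and $f_2^u(z)$ be the weighted generating functions of odd and of even non-singular meanders. We drop the superscript when all weights equal $1$.

For $z>0$, define a monotone map $\Phi$ of $[0,\infty]^2$ to itself by
$$
\Phi(x,t)=\bigl(y_1+J_1(y_1,y_2),\ y_2+J_2(y_1,y_2)\bigr),\qquad y_1=z+I_1^u(x,t),\quad y_2=I_2^u(x,t).
$$
By Theorem~\ref{thm:B}, the iterate $\Phi^j(0,0)$ counts the non-singular meanders whose tree has fewer than $j$ irreducible vertices on every path from the root. These iterates increase to $(f_1^u(z),f_2^u(z))$, which is therefore a fixed point of $\Phi$. For unit weights this is the functional equation of~\cite{Bel26}. Put
$$
\rho=1/R,\qquad \xi=f_1(\rho),\qquad \tau=f_2(\rho).
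$$

\begin{lemma}\label{lem:finite}
The numbers $\xi$ and $\tau$ are finite, and $I_1(\xi,\tau)\le\xi$, $I_2(\xi,\tau)\le\tau$.
\end{lemma}
\begin{proof}
The fixed point equation gives $f_i\ge I_i(f_1,f_2)$. There are irreducible meanders of orders $(1,4)$ and $(2,3)$, so $f_1\ge f_1f_2^4$ and $f_2\ge f_1^2f_2^3$. For $0<z<\rho$ all these numbers are finite and positive. Hence $f_2\le1$ and $f_1\le1/f_2\le z^{-2}$. Now let $z$ increase to $\rho$.
\end{proof}

In the rest of this section, $M$ is a uniformly random non-singular meander of order $N$.

\begin{lemma}\label{lem:comp}
Suppose that the weights $u$ and the numbers $z>0$ and $0\le\tau'\le\tau$ satisfy
$$
z+I_1^u(\xi,\tau')\le\rho+I_1(\xi,\tau),\qquad I_2^u(\xi,\tau')\le I_2(\xi,\tau)-(\tau-\tau').
$$
Then $\mathbb{E}\,u(M)\le(\rho/z)^Ne^{o(N)}$.
\end{lemma}
\begin{proof}
Compare $\Phi(\xi,\tau')$ with the unweighted fixed point equation at $\rho$. The value of $y_1$ has not increased, and that of $y_2$ has decreased by at least $\tau-\tau'$. Thus $\Phi(\xi,\tau')\le(\xi,\tau')$ in both coordinates. By monotonicity, every iterate $\Phi^j(0,0)$ is at most $(\xi,\tau')$. Therefore $z^N\M_N\,\mathbb{E}\,u(M)\le\xi+\tau$. Finally, $\M_N=\rho^{-N}e^{o(N)}$.
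\end{proof}

\subsection{Multiplicities of the factors}
For a finite or infinite set $\cP$ of irreducible meanders, let $X_\cP$ be the number of factors of $M$ that belong to $\cP$, counted with multiplicity. Let $\omega(\cP)$ be the sum of $\xi^n\tau^k$ over the members of $\cP$, where $(n,k)$ is the order of the member. This sum is finite by Lemma~\ref{lem:finite}. Let $\cE$ be the set of all even irreducible meanders. An event is \emph{overwhelmingly likely} if its probability is at least $1-e^{-cN}$ for some $c>0$ and all large $N$.

\begin{thm}\label{thm:mult}
There is $\delta>0$ such that, for every $\eps>0$, each of the following events is overwhelmingly likely:
\begin{enumerate}
\item $\left|X_\cP/N-R\,\omega(\cP)\right|<\eps$, for a fixed set $\cP$ of odd irreducible meanders;
\item $X_\cE\ge\delta N$;
\item $\left|X_\cP/X_\cE-\omega(\cP)/\omega(\cE)\right|<\eps$, for a fixed set $\cP\subseteq\cE$.
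\end{enumerate}
\end{thm}
\begin{proof}
All weights not mentioned below equal $1$.

(1) Put $\beta=R\,\omega(\cP)$, and give the members of $\cP$ a weight $u$ close to $1$. Lemma~\ref{lem:comp} applies with $\tau'=\tau$ and $z=\rho-(u-1)\omega(\cP)$, so
$$
\mathbb{E}\,u^{X_\cP}\le\bigl(1-(u-1)\beta\bigr)^{-N}e^{o(N)}.
$$
The function $u^{-(\beta\pm\eps)}(1-(u-1)\beta)^{-1}$ has value $1$ and derivative $\mp\eps$ at $u=1$. Markov's inequality with $u$ slightly greater than $1$ shows that $X_\cP\ge(\beta+\eps)N$ has exponentially small probability. Taking $u$ slightly less than $1$ does the same for $X_\cP\le(\beta-\eps)N$.

(2) Give the members of $\cE$ the weight $1/2$, and put
$$
\tau'=\tau-\tfrac12I_2(\xi,\tau),\qquad z=\rho+I_1(\xi,\tau)-I_1(\xi,\tau').
$$
Then $0<\tau'<\tau$, and $z>\rho$ because $I_1$ contains the monomial $xt^4$. By Lemma~\ref{lem:comp}, the probability that $X_\cE<\delta N$ is at most $2^{\delta N}(\rho/z)^Ne^{o(N)}$. Any $\delta>0$ with $2^\delta<z/\rho$ will do.

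(3) Put $\beta=\omega(\cP)/\omega(\cE)$. For small $h>0$, give the members of $\cP$ the weight $u=1+h(1-\beta)$, and those of $\cE\setminus\cP$ the weight $v=1-h\beta$. This does not change $I_2(\xi,\tau)$. Lemma~\ref{lem:comp} with $z=\rho$ and $\tau'=\tau$ gives $\mathbb{E}\,u(M)\le e^{o(N)}$. Choose $h$ so that $\gamma=u^{\beta+\eps}v^{1-\beta-\eps}=1+\eps h+O(h^2)$ exceeds $1$. If $X_\cE\ge\delta N$ and $X_\cP\ge(\beta+\eps)X_\cE$, then $u(M)\ge\gamma^{\delta N}$. Together with (2), Markov's inequality bounds the upper tail. For the lower tail, replace $\cP$ by $\cE\setminus\cP$.
\end{proof}

\begin{corollary}
For every irreducible meander $P$ there is $c_P>0$ such that all but an exponentially small proportion of non-singular meanders of order $N$ have at least $c_PN$ factors equal to $P$.
\end{corollary}

\begin{remark}
We do not know whether $X_\cE/N$ converges. The proof of (1) compensates for a change of weights by changing $z$, and the formula for $y_2$ has no such term.
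\end{remark}

\section{The growth rate of meanders}\label{sec:R}
\subsection{States and plane trees}
A \emph{state} $s$ is a non-empty non-crossing perfect matching of points on a vertical line, drawn to the left of that line, with $a(s)$ points above $l$ and $b(s)$ below. It records how the strands of a partly drawn closed meander are joined. A letter $X$ is \emph{legal} at $s$ if it can be applied and closes no curve; the new state is denoted by $sX$.

Let $s_0$ be the state with $a=b=1$, and let $W_N$ count the legal words of length $N$ leading from $s_0$ to $s_0$. These words $w$ correspond to the closed meanders $\lO w\lC$. Since $W_{N+N'}\ge W_NW_{N'}$, we have
\begin{equation}\label{eq:W}
W_N\le R^N.
\end{equation}

The regions into which the matching cuts the half-plane are the vertices of a plane tree, with one edge for each arc. Let $|s|$ be the number of its edges and $\lambda(s)$ the number of its leaves. The intervals between consecutive points, with the two unbounded ones counted as one, are the corners of the tree in cyclic order. We mark the corner met by $l$. Let $v_i$ be the vertex at the $i$-th corner from the marked one, $i\in\mathbb{Z}$. If $a,b\ge1$, the letters act as follows.
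\begin{itemize}
\item $\lU$ and $\lD$ move the mark to the two neighboring corners.
\item $\lO$ attaches a new leaf in the marked corner and marks that leaf.
\item $\lC$ is legal exactly when $v_0$ is not a leaf. It glues the edges $v_0v_{-1}$ and $v_0v_1$ together. The degree of $v_0$ drops by one, and $v_{\pm1}$ merge into a vertex of degree $\deg v_{-1}+\deg v_1-1$. The mark passes to the corner of this vertex between $v_{-2}$ and $v_2$.
\end{itemize}

\begin{definition}
If $v_0$ is not a leaf, let $j$ be the number of leaves among $v_{-1},v_1$. The \emph{type} of $s$ is $T_j$ if $\deg v_0=2$ and $j\le1$, and $B_j$ otherwise. If $v_0$ is a leaf, the type is $L_*$ if $\deg v_1\le2$; otherwise it is $L_j$, where $j$ is the number of leaves among $v_{-2},v_2$.
\end{definition}

Let $g(s)$ depend on the type of $s$ as follows:
$$
\begin{array}{c|ccccccccc}
\text{type}&T_0&T_1&B_0&B_1&B_2&L_*&L_0&L_1&L_2\\\hline
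g&1&1.01&1.05&1.11&0.918&0.792&0.85&0.79&0.737
\end{array}
$$
Put $\chi(s)=1$ if $v_0$ is a leaf, and $\chi(s)=0$ otherwise. Define
$$
F(s)=0.85^{|s|}\,0.72^{\lambda(s)}g(s),\qquad p(s)=6|s|+\lambda(s)+2\chi(s),\qquad q(s)=3(a(s)-b(s)).
$$
The function $F$ is our test function, while $p$ and $q$ will serve to keep the numbers of strands under control. Call $s$ \emph{regular} if $a(s),b(s)\ge1$ and $|s|\ge5$.

\begin{lemma}\label{lem:local}
For every regular state $s$ and all $y,r>0$,
\begin{equation}\label{eq:local}
\sum_{X\text{ legal}}F(sX)\,y^{p(sX)-p(s)}\,r^{q(sX)-q(s)}\ \ge\ 3.4\,F(s).
\end{equation}
\end{lemma}
\begin{proof}
Divide both sides by $0.85^{|s|}0.72^{\lambda(s)}$. The letters $\lU$ and $\lD$ change $q$ by $6$ and $-6$. By the inequality of arithmetic and geometric means, together they contribute at least
$$
2\sqrt{g(s\lU)g(s\lD)}\;y^{\chi(s\lU)+\chi(s\lD)-2\chi(s)}.
$$
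The letter $\lO$ contributes $0.85\,g(L_*)y^6$ if $v_0$ is a leaf, and $0.612\,g(L_j)y^9$ if $s$ has type $T_j$ or $B_j$. The letter $\lC$ contributes $g(s\lC)$ times the following factor:
$$
\begin{array}{c|ccccc}
\text{type of }s&T_0&B_0&T_1&B_1&B_2\\\hline
\text{change of }\lambda&+1&0&0&-1&-1\\
\text{factor}&\frac{0.72}{0.85}y^{-5}&\frac{1}{0.85}y^{-6}&\frac{1}{0.85}y^{-6}&\frac{1}{0.612}y^{-7}&\frac{1}{0.612}y^{-5}
\end{array}
$$

We now list the possible types of $s\lU$, $s\lD$, and $s\lC$. The row numbers refer to Table~\ref{tab}. Note that $1=g(T_0)<g(T_1)<g(B_0)<g(B_1)$.
\begin{enumerate}
\item Types $T_0$ and $B_0$. Each neighboring corner has type $T_i$ or $B_i$, where $i=1$ if the corresponding vertex $v_{\pm2}$ is a leaf, and $i=0$ otherwise. If there are $k$ leaves among $v_{\pm2}$, then $s\lC$ has type $B_k$. For $T_0$ with $k\le1$ use row~1. For $T_0$ with $k=2$, the neighbors cannot both have type $T_1$, since the tree would then be a path with four edges; use row~2. For $B_0$ use row~3.
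\item Type $T_1$. One neighboring corner has type $L_*$. The other has type $T_0$, $B_0$, or $B_1$, since type $T_1$ would make the tree a path with three edges. Accordingly, $s\lC$ has type $T_1$, $B_1$, or $B_2$. Use row~4 in the first two cases and row~5 in the third.
\item Type $B_1$. One neighboring corner has type $L_0$ or $L_1$. The other has type $T_0$, $T_1$, $B_0$, or $B_1$, and $s\lC$ has that same type. Use row~6.
\item Type $B_2$. Every letter moves the mark to a leaf, and $L_2$ has the least value of $g$. Use row~7.
\item Types $L_*,L_0,L_1,L_2$. The neighboring corners have types $\{T_1,T_1\}$, $\{B_1,B_1\}$, $\{B_1,B_2\}$, $\{B_2,B_2\}$, respectively. Use rows~8--11.
\end{enumerate}
In each case the normalized left side of~\eqref{eq:local} is at least the Laurent polynomial $\sum c_iy^{e_i}$ of the indicated row. That row also gives positive integers $n_i$ with $\sum n_ie_i=0$. With $n=\sum n_i$, the weighted inequality of means yields
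\begin{equation}\label{eq:mean}
\sum_ic_iy^{e_i}\ge\prod_i\left(\frac{nc_i}{n_i}\right)^{n_i/n}\qquad\text{for all }y>0.
\end{equation}
The last two columns of the table show that the right side is at least $3.4\,g(s)$.
\end{proof}

\subsection{The lower bound}
A bound on the number of all legal words would not suffice, since a word that leaves many strands takes many letters to close up. Because Lemma~\ref{lem:local} holds for all $y$ and $r$, we can suppress such words by a Gaussian factor at almost no cost.

\begin{thm}\label{thm:R}
$R\ge3.4$. Equivalently, the number of closed meanders with $2n$ crossings is at least $(11.56-o(1))^n$.
\end{thm}
\begin{proof}
Fix $\eps>0$ and put $\kappa=3.4\,e^{-81\eps}$. For a large number $K$ define
$$
G(s)=(p(s)-K)^2+q(s)^2,\qquad H(s)=F(s)e^{-\eps G(s)}.
$$
We claim that $K$ can be chosen so that every state satisfies
\begin{equation}\label{eq:H}
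\sum_{X\text{ legal}}H(sX)\ge\kappa H(s).
\end{equation}

Let $\Delta p$ and $\Delta q$ be the increments caused by a letter $X$. Then
$$
\frac{H(sX)}{H(s)}=\frac{F(sX)}{F(s)}\,y^{\Delta p}\,r^{\Delta q}\,e^{-\eps((\Delta p)^2+(\Delta q)^2)},\qquad y=e^{-2\eps(p(s)-K)},\quad r=e^{-2\eps q(s)}.
$$
We always have $(\Delta p)^2+(\Delta q)^2\le81$, so Lemma~\ref{lem:local} gives~\eqref{eq:H} for regular states.

Suppose that $s$ is not regular. If $p(s)\le K/2$, apply $\lO$. It raises $p$ by $6$ or $9$ and preserves $q$, so it lowers $G$ by at least $6K-81$. Now let $p(s)>K/2$. Since $p(s)\le7|s|+3$, we have $|s|>(K-6)/14$. For large $K$ it follows that $a(s)=0$ or $b(s)=0$, and so $|q(s)|=6|s|$. One of $\lU,\lD$ is legal and lowers $q^2$ by $72|s|-36$. It changes $p$ by at most $2$, and $|p(s)-K|\le p(s)$, so it raises $(p-K)^2$ by at most $4p(s)+4\le28|s|+16$. Hence it lowers $G$ by at least $44|s|-52$.

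In both cases the decrease of $G$ tends to infinity with $K$, uniformly in $s$. The ratio $F(sX)/F(s)$ is bounded below by a positive absolute constant. Thus for large $K$ a single term gives~\eqref{eq:H}, and the claim is proved.

Iterating~\eqref{eq:H}, we obtain
\begin{equation}\label{eq:iter}
\sum_wH(s_0w)\ge\kappa^NH(s_0),
\end{equation}
where $w$ runs over the words of length $N$ that are legal from $s_0$.

If $|s|\ge2$, two neighboring corners cannot both be leaves, so $\lC$ becomes legal after at most two letters $\lU$ or $\lD$. Hence any state $s$ can be led to $s_0$ by at most $3|s|$ letters. By~\eqref{eq:W}, at most $(3j+1)R^{N+3j}$ words in~\eqref{eq:iter} end in a state with $j$ edges. On such states $F\le1.11$ and $p\ge6j$. Therefore
$$
\kappa^NH(s_0)\le1.11\,R^N\sum_{j\ge1}(3j+1)R^{3j}e^{-\eps\max(6j-K,\,0)^2}.
$$
The series converges and does not depend on $N$, so $R\ge\kappa$. Let $\eps\to0$.
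\end{proof}

\section{Irreducible meanders}\label{sec:irr}
\subsection{Preliminary lemmas}
A \emph{block} is a string of consecutive letters whose crossings are joined into a single path by the arcs having both ends among them. This property depends only on the string. Exactly two arcs leave a block, and the blocks of a meander word are its submeanders. A block is \emph{long} if it has at least three letters.

An arc encloses an even number of crossings. So in a block of length three the middle crossing is joined to both others, and such blocks are the eight words
$$
\{\lU,\lO\}\,\lD\,\{\lU,\lC\},\qquad\{\lD,\lO\}\,\lU\,\{\lD,\lC\}.
$$
We call them \emph{zigzags}.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item A non-singular meander of order at least five is almost irreducible if and only if its word has no proper long block.
\item Every long block contains a zigzag or a block of the form $\lO\cdots\lC$.
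\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose there is no proper long block. Then the cups are disjoint, and collapsing them to tangencies gives a meander $P$ of total order at least three. A proper submeander of $P$ of total order at least two would come from a proper long block or from an uncollapsed cup. Hence $P$ is irreducible.

Conversely, let the meander come from an irreducible $P$. A long block projects to a submeander of $P$ with at least two intersections, hence onto $P$. If it contained only half of some cup, the corresponding tangency would be first or last along both $m$ and $l$. The other intersections of $P$ would then form a submeander, which is impossible. So the block is the whole word.

(2) Take a minimal long block inside the given one, and suppose it is not a zigzag. If its first letter is not $\lO$, an arc leaves the block at that crossing. The crossing is then an end of the path, and deleting it gives a smaller long block. For the same reason the last letter is $\lC$.
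\end{proof}

\begin{lemma}\label{lem:wrap}
There is a constant $c_0$ with the following property. Let $w=w_1\cdots w_r$, $r\le5$, be a shift of displacement $1$, where the $w_i$ are non-empty and contain no long blocks. Suppose that $w$ can be applied to eight strands on each side of $l$, and that after each $w_i$ there are then between $3$ and $12$ strands on each side. Then for every $c\ge c_0$ one can add $c$ letters to $w$ so as to obtain the word of an almost irreducible meander. The positions of the added letters depend only on $c$ and on the lengths of the $w_i$.
\end{lemma}
\begin{proof}
In a gap with $a\ge3$ upper and $b\ge3$ lower strands, a \emph{sweep} is a word
$$
\sigma'\,\lD^a\lU^{a+b}\lD^b\,(\lU^2\lD^2)^i(\lU^3\lD^3)^j\,\sigma'',\qquad\sigma',\sigma''\in\{\lU^2\lD^2,\lD^2\lU^2\}.
$$
It has displacement $0$ and makes every strand cross $l$. Each of its letters has an equal neighbor. Its first and last letters can be prescribed, and its length can be any even number that is at least $2(a+b)+12$.

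The word $\lO\lD\lC$ is a shift of displacement $1$ that needs one upper strand. By induction, so is $\lO^8\lD\lC^8$. The meander $(3,6,7,2,1,8,5,4)$ has the word $\lO\lD\lD\lO\lU\lU\lC\lC$. Substituting for its second letter, we see that $\lO^9\lD\lC^8\lD\lO\lU\lU\lC\lC$ is a meander word too. Hence both
$$
\lO^8\,\sigma_0w_1\sigma_1\cdots w_r\sigma_r\,\lC^8\qquad\text{and}\qquad\lO^9\,\sigma_0w_1\sigma_1\cdots w_r\sigma_r\,\lC^8\lD\lO\lU\lU\lC\lC
$$
are meander words when the $\sigma_i$ are sweeps. All their inner gaps have at least three strands. Use the first word for even $c$ and the second for odd $c$. The numbers of strands at the sweeps are bounded, so we may give $\sigma_0,\dots,\sigma_{r-1}$ one fixed length and adjust the length of $\sigma_r$. Wherever a sweep is adjacent to a letter $\lU$ or $\lD$, let it begin or end with that same letter.

The pieces between and around the sweeps contain no long blocks. For the last piece this follows from Lemma~\ref{lem:blocks}(2), since it has no zigzag and four arcs leave each of $\lO\lU\lU\lC$ and $\lO\lU\lU\lC\lC$. The middle letter of a zigzag is a $\lU$ or $\lD$ with no equal neighbor, so no zigzag meets a sweep. Thus the word has no zigzags, and every block $\lO\cdots\lC$ contains an entire sweep.

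Consider such a block. Each strand in the gap just before it ends at a crossing of the block, at the latest during the sweep. Only two arcs leave a block, so this gap has at most two strands and is not an inner gap. By symmetry, neither is the gap after the block. So the block is the whole word, and Lemma~\ref{lem:blocks} completes the proof.
\end{proof}

\subsection{The growth rate of almost irreducible meanders}
Recall that $\A_N$ is the number of almost irreducible meanders of order $N$.

\begin{thm}\label{thm:limit}
The limit $\alpha=\lim\limits_{N\to\infty}\sqrt[N]{\A_N}$ exists.
\end{thm}
\begin{proof}
Concatenate the words of two almost irreducible meanders of orders $N$ and $N'$. If necessary, append $\lD$ or $\lU$ to make the displacement equal to $1$. Cut the result after the first and after the last letter of each of the two words. The pieces satisfy the conditions of Lemma~\ref{lem:wrap}, and both meanders can be read off from the word it produces. Hence
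$$
\A_{N+N'+c}\ge\A_N\A_{N'}\qquad\text{for all }c>c_0.
$$
As $\A_8>0$, all $\A_N$ with large $N$ are positive. Also $\A_N\le4^N$. Fekete's lemma, applied to the sequence $\A_{N-c_0-1}$, gives the limit.
\end{proof}

\begin{thm}\label{thm:upper}
$\alpha<2.99$.
\end{thm}
\begin{proof}
Put $I=I_1+I_2$, so that $\sum\A_Nx^N=I(x,x^2)$. We find two points at which $I$ converges and interpolate between them.

Since $\rho^2\ge1/12.806$, the meander numbers in Appendix~\ref{app} give $\xi>0.348$ and $\tau>0.11$. By Lemma~\ref{lem:finite}, $I(0.348,0.11)<\infty$.

For the second point, add six letters for tangencies. The two arcs at a tangency lie on one of the two sides of $l$, and zero, one, or two of them go to the right. A meander is determined by its word in the ten letters. In an irreducible meander no arc joins neighboring intersections. So if a letter sends an arc to the right on some side of $l$, the next letter sends no arc to the left on that side.

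Group the letters by the number of sides ($0$, $1$, or $2$) on which they send an arc to the right. With weight $x$ for a crossing and $t$ for a tangency, the allowed transitions between the groups have the matrix
$$
\begin{pmatrix}x+2t&2x+4t&x\\t&x+3t&x\\0&2t&x\end{pmatrix}.
$$
At $(x,t)=(0.2,0.14)$ it maps the column $(2.1,1,0.4)$ to $(2.048,0.994,0.36)$. Its spectral radius is therefore less than one, and $I(0.2,0.14)<\infty$.

By H\"older's inequality, $I$ converges at the geometric mean of the two points taken with weights $13/14$ and $1/14$. The coordinates of this mean exceed $0.3345$ and $0.1119>0.3345^2$. Hence $\alpha\le1/0.3345<2.99$.
\end{proof}

\begin{thm}\label{thm:lower}
$\alpha>2$.
\end{thm}
\begin{proof}
Doubling the curve of an arbitrary meander, as in~\cite{BM21}, gives only $\alpha\ge\sqrt R$. We gain more by pushing parts of the doubled curve across $l$.

Let $v=X_1\cdots X_N$ be the word of a meander of odd order $N$. A \emph{decorated double} of $v$ is a word
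$$
\tilde v=(X_1\mu_1X_1)\,\nu_1\,(X_2\mu_2X_2)\,\nu_2\cdots\nu_{N-1}\,(X_N\mu_NX_N)
$$
subject to the following rules.
\begin{itemize}
\item If $X_i\in\{\lU,\lD\}$, then $\mu_i$ is empty. Otherwise $\mu_i$ is a word in $\lU,\lD$ of displacement $0$ and length at most $8$ in which every letter has an equal neighbor. There are $1,2,2,6$ such words of lengths $0,4,6,8$.
\item The word $\nu_i$ is a possibly empty product in which the syllables $\lU\lD$ and $\lD\lU$ alternate. If it is non-empty, then $X_i$ is either $\lC$ or the first letter of $\nu_i$, and $X_{i+1}$ is either $\lO$ or the last letter of $\nu_i$.
\end{itemize}
The word $\tilde v$ determines $v$ and all the choices. Indeed, its letters $\lO,\lC$ pair off consecutively, which locates the $\mu_i$. The remaining letters split into two-letter syllables, of which $\lU\lU$ and $\lD\lD$ come from $v$ and the others from the $\nu_i$.

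Without decorations, $\tilde v$ draws two parallel copies of the curve of $v$. The decorations are shifts of displacement $0$, each needing at most four strands on a side. So $\tilde v$ is a shift of displacement $2$ that can be applied to eight strands on each side.

We check that $\tilde v$ has no long block. Every $\lU$ or $\lD$ in it has an equal neighbor, follows a $\lC$, or precedes an $\lO$. Hence there are no zigzags. The two letters $\lO$ of a pair lie on different copies of the curve, so no block contains both. A block $\lO\cdots\lC$ must therefore start at the second $\lO$ of some pair, say the $i$-th. Then $\nu_i$ is empty, and $X_{i+1}\ne\lO$ for the same reason. Also $X_{i+1}\ne\lC$, as $v$ does not contain $\lO\lC$. So the block starts with $\lO\lU\lU$ or $\lO\lD\lD$. The third of these crossings lies on the curve through the first $\lO$ of the pair, a contradiction. By Lemma~\ref{lem:blocks}(2), there are no long blocks.

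Lemma~\ref{lem:wrap}, applied with $w_1=\tilde v$ and $w_2=\lU$, shows that there are at most $\A_{n+1+c_0}$ decorated doubles of length $n$. It therefore suffices to prove that their generating function diverges at some $x<1/2$.

The decorated doubles of $v$ contribute $x^{2N}\Omega(v)$ to this function, where
$$
\Omega(v)=\prod_{i=1}^N\mu(X_i)\prod_{i=1}^{N-1}\nu(X_i,X_{i+1})
$$
and $\mu,\nu$ are the generating functions of the allowed decorations. At $x=1/2$ we have $\mu(\lU)=\mu(\lD)=1$ and $\mu(\lO)=\mu(\lC)=151/128$, and $\nu(X,Y)$ is given by
$$
\begin{array}{c|cccc}
X\backslash Y&\lU&\lD&\lO&\lC\\\hline
\lU&16/15&19/15&4/3&1\\
\lD&19/15&16/15&4/3&1\\
\lO&1&1&1&-\\
\lC&4/3&4/3&5/3&1
\end{array}
$$

We bound $\sum_v\Omega(v)^{-4}$ by the same sum over all words of length $N$ without $\lO\lC$. For the three groups $\{\lU,\lD\}$, $\{\lO\}$, $\{\lC\}$, the transfer matrix with weights $(\mu(X)\nu(X,Y))^{-4}$ is entrywise at most
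$$
\begin{pmatrix}1.161&0.317&1\\1.033&0.517&0\\0.327&0.067&0.517\end{pmatrix}.
$$
This matrix multiplies each coordinate of the column $(1,0.85,0.315)$ by less than $1.75$. By continuity, $\sum_v\Omega(v)^{-4}=O(1.75^N)$ for all $x$ close to $1/2$. H\"older's inequality gives $\M_N^5\le\bigl(\sum_v\Omega(v)\bigr)^4\sum_v\Omega(v)^{-4}$. Using Theorem~\ref{thm:R}, we obtain
$$
\sum_vx^{2N}\Omega(v)\ge\left(\frac{3.4^5\,x^8}{1.75}\right)^{N/4}e^{o(N)}.
$$
Since $3.4^5/1.75>259>2^8$, the right side is unbounded for some $x<1/2$.
\end{proof}

\begin{corollary}
$\A_N/\M_N<0.88^N$ for all large $N$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:R} and~\ref{thm:upper}, $\alpha/R<2.99/3.4<0.88$.
\end{proof}

\begin{thebibliography}{CDDV26}
\bibitem[AP05]{AP05} M.~H. Albert and M.~S. Paterson, \emph{Bounds for the growth rate of meander numbers}, J. Combin. Theory Ser. A \textbf{112} (2005), 250--262.
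\bibitem[Arg26]{Arg26} I.~Argunov, \emph{Two-weight enumeration and uniform ratio limits for closed meanders}, arXiv:2611.35290.
\bibitem[Arn88]{Arn88} V.~I. Arnol'd, \emph{The branched covering $\mathbb{C}P^2\to S^4$, hyperbolicity and projective topology}, Siberian Math. J. \textbf{29} (1988), 717--726.
\bibitem[Bel26]{Bel26} Yu.~Belousov, \emph{Prime factorization of meanders}, Electron. J. Combin. \textbf{33} (2026), no.~2, P2.28; arXiv:2112.10289.
\bibitem[BM21]{BM21} Yu.~Belousov and A.~Malyutin, \emph{On irreducible meanders growth rate}, arXiv:2107.06837.
\bibitem[BGR92]{BGR92} E.~A. Bender, Z.-C. Gao, and L.~B. Richmond, \emph{Submaps of maps. I. General 0--1 laws}, J. Combin. Theory Ser. B \textbf{55} (1992), 104--117.
\bibitem[CDDV26]{CDDV26} S.~Caroppo, G.~Da~Lozzo, G.~Di~Battista, and J.~Vihrovs, \emph{Faster planar graph algorithms for connectivity problems via meanders}, arXiv:2610.11944.
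\bibitem[Jen00]{Jen00} I.~Jensen, \emph{A transfer matrix approach to the enumeration of plane meanders}, J. Phys. A \textbf{33} (2000), 5953--5963.
\bibitem[JG00]{JG00} I.~Jensen and A.~J. Guttmann, \emph{Critical exponents of plane meanders}, J. Phys. A \textbf{33} (2000), L187--L192.
\bibitem[Kes63]{Kes63} H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.
\end{thebibliography}

\appendix
\section{Numerical data}\label{app}
Table~\ref{tab} completes the proof of Lemma~\ref{lem:local}. Its third column lists the types whose values of $g$ are used as lower bounds after the letters $\lU$ and $\lD$ (in either order), $\lO$, and $\lC$. The column ``Mean'' is the right side of~\eqref{eq:mean}. Coefficients and means are rounded down.

\begin{table}[h!]
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l|c|l|l}
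Row&Type&$\lU,\lD;\ \lO;\ \lC$&$\sum c_iy^{e_i}$&$n_i$&Mean&$3.4\,g$\\\hline
1&$T_0$&$T_0,T_0;L_0;B_0$&$2+0.5202y^9+0.8894y^{-5}$&$20,5,9$&3.409&3.4\\
2&$T_0$&$T_1,B_1;L_0;B_2$&$2.1176+0.5202y^9+0.7776y^{-5}$&$23,5,9$&3.410&3.4\\
3&$B_0$&$T_0,T_0;L_0;B_2$&$2+0.5202y^9+1.08y^{-6}$&$6,2,3$&3.579&3.57\\
4&$T_1$&$L_*,T_0;L_1;T_1$&$1.7798y+0.4834y^9+1.1882y^{-6}$&$3,1,2$&3.441&3.434\\
5&$T_1$&$L_*,B_1;L_1;B_2$&$1.8752y+0.4834y^9+1.08y^{-6}$&$30,8,17$&3.438&3.434\\
6&$B_1$&$L_1,T_0;L_1;T_0$&$1.7776y+0.4834y^9+1.6339y^{-7}$&$8,3,5$&3.776&3.774\\
7&$B_2$&$L_2,L_2;L_2;L_2$&$1.474y^2+0.451y^9+1.2042y^{-5}$&$90,25,81$&3.122&3.1212\\
8&$L_*$&$T_1,T_1;L_*$&$2.02y^{-2}+0.6732y^6$&$3,1$&2.693&2.6928\\
9&$L_0$&$B_1,B_1;L_*$&$2.22y^{-2}+0.6732y^6$&$3,1$&2.8908&2.89\\
10&$L_1$&$B_1,B_2;L_*$&$2.0188y^{-2}+0.6732y^6$&$3,1$&2.691&2.686\\
11&$L_2$&$B_2,B_2;L_*$&$1.836y^{-2}+0.6732y^6$&$3,1$&2.507&2.5058
\end{tabular}
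\medskip
\caption{The eleven inequalities.}
\label{tab}
\end{table}

The proof of Theorem~\ref{thm:upper} uses the following values from the table in~\cite{Bel26}. For $N=1,3,\dots,19$ the numbers $\M_N$ are
$$
1,\ 2,\ 8,\ 42,\ 262,\ 1828,\ 13820,\ 110954,\ 933458,\ 8152860,
$$
and for $N=2,4,\dots,26$ they are
\begin{gather*}
1,\ 3,\ 14,\ 81,\ 538,\ 3926,\ 30694,\ 252939,\ 2172830,\\
19304190,\ 176343390,\ 1649008456,\ 15730575554.
\end{gather*}
The sums of $\M_N\cdot12.806^{-N/2}$ over these two lists are $0.3485\ldots$ and $0.11006\ldots$, respectively.

\end{document}
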